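# Energy densities on Sierpinski gaskets: a short proof of sharp edge regularity, and discontinuity everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino, Inui and Nitta proved that, on the $N$-dimensional Sierpinski gasket, the energy density of a nonconstant harmonic function is discontinuous almost everywhere, yet has a Hölder continuous trace on every edge, with an explicit optimal exponent. We give a short elementary proof of all three statements. The exponent comes from a Fibonacci-type recursion. An induction on the dimension then gives discontinuity at *every* point, which they left open for $N\ge3$.

## 1. Introduction

### Setting

Let $N\ge2$ and $q=N+1$. Let $p_1,\dots,p_q$ be the vertices of a regular simplex in $\mathbb R^N$, let $\psi_k(z)=(z+p_k)/2$, and let $K=\bigcup_k\psi_k(K)$ be the Sierpinski gasket. For a word $w=w_1\cdots w_n$ in the letters $1,\dots,q$, possibly empty, put $|w|=n$ and $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. The sets $K_w=\psi_w(K)$ are the *cells*.

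Let $\mathcal E$ be the standard Dirichlet form on $K$, and $\nu_h$ the energy measure of a harmonic function $h$, normalized as in [HIN]. We use only the following standard facts from their construction (see [Ku, Ki]).

**(F1)** A harmonic function $h$ is determined by the values $h(p_k)$, which are arbitrary, and $\mathcal E(h,h)=\sum_{j<k}(h(p_j)-h(p_k))^2$. Each $h\circ\psi_k$ is harmonic, and
$$(q+2)\,h(\psi_kp_j)=h(p_j)+h(p_k)+\sum_{l}h(p_l)\qquad(j\ne k).$$

**(F2)** The finite Borel measure $\nu_h$ has no atoms, and
$$\nu_h(K_w)=2\Big(\frac{q+2}{q}\Big)^{|w|}\mathcal E(h\circ\psi_w,h\circ\psi_w).$$

The *Kusuoka measure* is $\nu=\sum_k\nu_{h_k}$, where $h_k$ is the harmonic function equal to $1$ at $p_k$ and to $0$ at the other $p_j$.

An *edge* is given by a word $w$ and two distinct letters $i,j$. It is the segment
$$t\mapsto\psi_w\big((1-t)p_i+tp_j\big),\qquad 0\le t\le1.$$
This parametrization is a similarity, so Hölder estimates in $t$ are equivalent to Hölder estimates in the Euclidean metric.

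We read $\omega\in\{i,j\}^{\mathbb N}$ as a binary expansion, with $i$ standing for $0$ and $j$ for $1$, and write $[\omega]_n$ for its first $n$ letters. If $\omega$ is an expansion of $t$, the cells $K_{w[\omega]_n}$ shrink to the point with parameter $t$. Let $\mathcal A$ be the set of $t\in[0,1]$ whose binary digits eventually alternate. It is dense and contains $\frac13,\frac16,\frac1{12}$. Finally, put
$$\gamma=\log_2\frac{\sqrt{4N+5}+1}{\sqrt{4N+5}-1}.$$

**Theorem.** *Let $h$ be harmonic, $w$ a word, and $i\ne j$ two letters.*

**(A) Edge trace.** *If $\omega$ is a binary expansion of $t\in[0,1]$, the limit*
$$\delta(t)=\lim_{n\to\infty}\frac{\nu_h(K_{w[\omega]_n})}{\nu(K_{w[\omega]_n})}$$
*exists and does not depend on the choice of expansion. The function $\delta$ is $\gamma$-Hölder continuous.*

**(B) Optimality.** *Call $t$ sharp if*
$$\limsup_{t'\to t}\frac{|\delta(t')-\delta(t)|}{|t'-t|^\gamma}>0.$$
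*If $h(\psi_wp_i)=h(\psi_wp_j)=\frac1q\sum_kh(\psi_wp_k)$, then $\delta\equiv0$. Otherwise, all but at most two points of $\mathcal A$ are sharp. Moreover:*

1. *If $h$ is nonconstant, then for every $w$ the second case occurs for some $i,j$.*
2. *For every edge and every $t\in\mathcal A$, there is a harmonic function for which $t$ is sharp.*

**(C) Discontinuity.** *On every cell, with respect to $\nu$,*
$$\operatorname*{ess\,inf}_{K_w}\frac{d\nu_h}{d\nu}=0,\qquad \operatorname*{ess\,sup}_{K_w}\frac{d\nu_h}{d\nu}=\frac{\mathcal E(h,h)}{N+1}.$$
*Hence, if $h$ is nonconstant, every Borel version of $d\nu_h/d\nu$ is discontinuous at every point of $K$.*

### Previous results

For $N=2$, Bell, Ho and Strichartz [BHS] proved (C), and the continuity of the trace on the dyadic points of an edge.

For general $N$, the best results I know are the three main theorems of Hino, Inui and Nitta [HIN]. I know of no other complete proof of them.

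- Their Theorem 2.1 gives discontinuity on a Borel set of full $\nu$-measure that does not depend on the version. The proof locates the extrema of harmonic functions on edges, studies a functional equation by symbolic dynamics, and perturbs $h$. It also uses martingale convergence and Hino's theorem that $d\nu_h/d\nu>0$ almost everywhere for nonconstant harmonic $h$ [Hi, Theorem 5.6].
- Their Theorem 2.2 is (A). The proof uses Hilbert's projective metric on a cone and its dual, the Birkhoff–Hopf theorem, and an optimization over a family of cones.
- Their Theorem 2.4 gives the existence of sharp points in the two situations listed in (B). The proof is a separate eigenvector computation.

There is also related geometric work. In harmonic coordinates an edge is a de Rham curve. Teplyaev [Te] noted this for $N=2$, and Chari, Frisch, Kelleher and Rogers [CFKR] proved it for all $N$. Using Protasov's regularity theorem [Pr], they showed that Kusuoka's normalized matrix products converge along an edge to the projection onto its tangent line. Thus existence and continuity of the trace are implicit in [CFKR]. Protasov's sharp exponent concerns arclength rather than the parameter $t$. For $N=2$, Smilga [Sm] constructed the tangent direction from nested projective intervals, with the non-sharp contraction ratio $3/4$.

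### What is new

The Theorem contains all three main theorems of [HIN]. Its proof uses only (F1), (F2), and elementary linear algebra and analysis.

Parts (A) and (B) both follow from one recursion on pairs of numbers,
$$(x,y)\mapsto(qx,\,x+y)\quad\text{or}\quad(x+y,\,qy).$$
This replaces the projective metrics, the optimization and the eigenvector computation.

Part (C) follows from one identity linking dimensions $N$ and $N-1$. This replaces Sections 4 and 5 of [HIN], including the appeal to Hino's positivity theorem. For $N\ge3$ it also removes the exceptional null set, answering the question in [HIN, Remark 5.3].

Several ingredients are borrowed. The matrix formula in Section 2 is Kusuoka's [Ku]. The invariant plane of an edge appears in [CFKR] and [HIN]. Testing optimality on alternating words, away from two critical points, is the strategy of [HIN]. Deducing discontinuity from the extreme values on cells is that of [BHS]. Section 3 is modelled on Salem's use of Fibonacci numbers for Minkowski's question mark function [Sa], which corresponds to $q=1$ in the recursion. Everything needed from these ideas is proved below.

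## 2. The cell ratios

Let $U=\{\eta\in\mathbb R^q:\sum_k\eta_k=0\}$, with the Euclidean inner product. Let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$ and $\mathbf 1=\sum_ke_k$. Put $a_k=e_k-\frac1q\mathbf 1\in U$, so that $\langle\eta,a_k\rangle=\eta_k$ for $\eta\in U$. Define operators on $U$ by
$$M_k\eta=\eta+q\,\eta_k\,a_k,\qquad M_w=M_{w_1}\cdots M_{w_n}.$$
Directly from the definition,
$$M_ka_k=qa_k,\qquad M_ka_j=a_j-a_k\quad(j\ne k),\qquad M_k\eta=\eta\quad\text{if }\eta\perp a_k. \tag{1}$$
In particular, $M_k$ is symmetric and has determinant $q$.

For a harmonic function $h$, let $u=u(h)\in U$ be the vector $(h(p_k))_k$ minus its mean. By (F1), $\mathcal E(h,h)=q|u|^2$.

Subtract a constant from $h$ so that $h(p_k)=u_k$ for all $k$. By (F1), the boundary values of $(q+2)\,h\circ\psi_k$ are then $u+u_k\mathbf 1+qu_ke_k$. Subtracting the mean gives $M_ku$. Iterating,
$$u(h\circ\psi_w)=(q+2)^{-|w|}M_w^\top u. \tag{2}$$

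By (F2), $\nu_h(K_w)=c_{|w|}\,|M_w^\top u|^2$, where $c_n>0$ depends only on $n$ and $q$. Since $u(h_k)=a_k$ and $\sum_ka_ka_k^\top$ is the identity on $U$, we also have $\nu(K_w)=c_{|w|}\|M_w\|^2$, where $\|\cdot\|$ is the Hilbert–Schmidt norm. Therefore
$$R(w):=\frac{\nu_h(K_w)}{\nu(K_w)}=\frac{|M_w^\top u|^2}{\|M_w\|^2}\le|u|^2. \tag{3}$$

The quotient $|B^\top u|^2/\|B\|^2$ is continuous in $B\neq0$ and invariant under scaling. At a rank-one operator $B=\zeta\eta^\top$ it equals
$$F(\zeta):=\frac{\langle u,\zeta\rangle^2}{|\zeta|^2}. \tag{4}$$

## 3. A weighted Farey subdivision

Fix $i\ne j$, and put
$$a=a_i,\qquad b=-a_j,\qquad \xi(s)=(1-s)a+sb.$$
The vectors $a,b$ are linearly independent because $q\ge3$. By (1),
$$M_ia=qa,\qquad M_ib=M_ja=a+b,\qquad M_jb=qb. \tag{5}$$
So for $v\in\{i,j\}^n$ we can write, uniquely,
$$M_va=x_v\,\xi(l_v),\qquad M_vb=y_v\,\xi(r_v),$$
with $x_v,y_v>0$ and $l_v,r_v\in[0,1]$. Taking the determinant of $M_v$ on the plane with basis $a,b$ gives $q^n=x_vy_v(r_v-l_v)$. Hence $I_v=[l_v,r_v]$ is an interval of length
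$$|I_v|=\frac{q^n}{x_vy_v}. \tag{6}$$

For the empty word, $I_\emptyset=[0,1]$ and $x_\emptyset=y_\emptyset=1$. Applying $M_v$ to (5) gives
$$(x_{vi},y_{vi})=(qx_v,\ x_v+y_v),\qquad (x_{vj},y_{vj})=(x_v+y_v,\ qy_v). \tag{7}$$
It also shows that $I_{vi}$ and $I_{vj}$ are the left and right parts of $I_v$, cut at the point $(x_vl_v+y_vr_v)/(x_v+y_v)$.

Let $D_v$ be the corresponding closed dyadic interval. That is, $D_\emptyset=[0,1]$, and $D_{vi},D_{vj}$ are the left and right halves of $D_v$.

**Lemma 1.** *There is an increasing homeomorphism $\sigma$ of $[0,1]$ with $\sigma(D_v)=I_v$ for all $v$. It is $\gamma$-Hölder continuous, and*
$$\limsup_{t'\to t}\frac{|\sigma(t')-\sigma(t)|}{|t'-t|^\gamma}>0\qquad\text{for every }t\in\mathcal A.$$

*Proof.* Let $\lambda=\frac12(1+\sqrt{4q+1})$. Then
$$\lambda^2=\lambda+q,\qquad 1<\lambda<q,\qquad \frac q{\lambda^2}=\frac{\lambda-1}{\lambda}=2^{-\gamma}.$$

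*Upper bound.* We claim that, for $|v|=n$,
$$\min(x_v,y_v)\ge\lambda^{n-1},\qquad x_v+y_v\ge\lambda^n.$$
This holds for $n=0$. If it holds for $v$, then each pair in (7) has one entry at least $q\lambda^{n-1}\ge\lambda^n$ and the other at least $\lambda^n$. The sum is at least $q\lambda^{n-1}+\lambda^n=\lambda^{n+1}$. This proves the claim, and (6) gives
$$|I_v|\le\lambda^2\,2^{-\gamma n}. \tag{8}$$

Send the endpoints of each $D_v$ to the corresponding endpoints of $I_v$. The two families subdivide in the same order, so this defines a strictly increasing map on the dyadic rationals in $[0,1]$. Its image is dense by (8). It therefore extends to the required homeomorphism $\sigma$.

If $2^{-n-1}<|t-t'|\le2^{-n}$, then $t$ and $t'$ lie in equal or adjacent dyadic intervals of level $n$. By (8),
$$|\sigma(t)-\sigma(t')|\le2\lambda^22^{-\gamma n}\le2^{1+\gamma}\lambda^2|t-t'|^\gamma.$$

*Lower bound.* Let $t\in\mathcal A$ have expansion $\omega$, and put $z_n=x_{[\omega]_n}+y_{[\omega]_n}$. If $\omega_n\ne\omega_{n+1}$, two applications of (7) show that the pair at level $n+1$ consists of $z_n$ and $qz_{n-1}$. Thus
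$$z_{n+1}=z_n+qz_{n-1}\qquad\text{for all large }n.$$
Since $\lambda^n$ satisfies the same recursion, $z_n\le C\lambda^n$ for some constant $C$. By (6),
$$|I_{[\omega]_n}|\ge q^n/z_n^2\ge C^{-2}2^{-\gamma n}.$$
Hence one endpoint $t_n$ of $D_{[\omega]_n}$ satisfies
$$|\sigma(t_n)-\sigma(t)|\ge\tfrac12C^{-2}2^{-\gamma n}\ge\tfrac12C^{-2}|t_n-t|^\gamma.$$
As $t_n\ne t$ and $t_n\to t$, the lemma follows. ∎

## 4. Proof of (A) and (B)

**Proof of (A).** Let $\omega$ be an expansion of $t$, and let $L$ be any limit point of the operators $M_{[\omega]_n}/\|M_{[\omega]_n}\|$.

The operator $M_{[\omega]_n}$ fixes $\{a,b\}^\perp$ pointwise. Its norm tends to infinity, because its determinant is $q^n$. So $L$ vanishes on $\{a,b\}^\perp$. Both endpoints of $I_{[\omega]_n}$ tend to $\sigma(t)$, so $La$ and $Lb$ are multiples of $\xi(\sigma(t))$. Since $\|L\|=1$, we conclude that $L=\xi(\sigma(t))\,\eta^\top$ for some $\eta\ne0$.

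By (3) and (4), $R(w[\omega]_n)$ tends to $F(M_w\xi(\sigma(t)))$ along the corresponding subsequence. This value does not depend on $L$. By compactness,
$$\lim_{n\to\infty}R(w[\omega]_n)=G(\sigma(t)),\qquad\text{where }G(s)=F(M_w\xi(s)). \tag{9}$$
So $\delta=G\circ\sigma$ is well defined. The function $G$ is smooth, because $M_w\xi(s)$ never vanishes. By Lemma 1, $\delta$ is $\gamma$-Hölder continuous. ∎

**Proof of (B).** Put $\tilde u=M_w^\top u$. Then $G=\varphi^2/Q$, where
$$\varphi(s)=\langle\tilde u,\xi(s)\rangle=(1-s)\tilde u_i-s\tilde u_j,\qquad Q(s)=|M_w\xi(s)|^2.$$
By (2), the first case of (B) says exactly that $\tilde u_i=\tilde u_j=0$. Then $\delta\equiv0$.

Otherwise $\varphi\not\equiv0$. The polynomial $Q$ has degree two and no real zero, so it is not a constant multiple of $\varphi^2$. Thus $G$ is not constant. In
$$G'=\frac{\varphi\,(2\varphi'Q-\varphi Q')}{Q^2} \tag{10}$$
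the cubic terms of the numerator cancel, so $G'$ has at most two zeros. By Lemma 1, every $t\in\mathcal A$ with $G'(\sigma(t))\ne0$ is sharp. Since $\sigma$ is injective, at most two points of $\mathcal A$ are excluded.

If $h$ is nonconstant, then $\tilde u\ne0$, so $\tilde u_i\neq0$ for some $i$. This proves statement 1.

For statement 2, put $s_0=\sigma(t)$. Since $M_wa$ and $M_wb$ are independent, we can make $\varphi$ any affine function by choosing $u$. Take $\varphi(s_0)=1$ and $\varphi'\ne Q'(s_0)/(2Q(s_0))$. Then $G'(s_0)\ne0$ by (10), so $t$ is sharp. ∎

## 5. Proof of (C)

We first show that the products $M_v$ move any line in $U$ arbitrarily close to any other. The definitions of $U$, $a_k$ and $M_k$ make sense for every $q\ge2$. Call a set $\Lambda\subset U$ *invariant* if it is closed, is stable under multiplication by real scalars, and satisfies $M_k\Lambda\subset\Lambda$ for all $k$.

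**Lemma 2.** *For every $q\ge2$, an invariant set $\Lambda$ that contains a nonzero vector equals $U$.*

*Proof.* We use induction on $q$. For $q=2$ the space $U$ is a line and the claim is trivial. Let $q\ge3$. For $\eta,\zeta\in U$ we have the rule
$$\eta+\mathbb R\zeta\subset\Lambda,\quad\eta_k=0,\quad\zeta_k\ne0\qquad\Longrightarrow\qquad\eta+\mathbb Ra_k\subset\Lambda. \tag{11}$$
Indeed, by (1), $M_k^n(\eta+cq^{-n}\zeta)\to\eta+c\,\zeta_k\,a_k/|a_k|^2$ for each $c\in\mathbb R$.

*Step 1: $\Lambda$ contains every vector of $U$ with at most three nonzero coordinates.*

By (11) with $\eta=0$, the set $\Lambda$ contains some $a_k$. No coordinate of $a_k$ is zero, so by (11) again it contains all of $a_1,\dots,a_q$.

Let $i,j,k$ be any distinct letters. In the notation of Section 3, $\Lambda$ contains $\xi(l_v)=M_va_i/x_v$ for every word $v$ in $i,j$. The points $l_v$ are dense in $[0,1]$ by (8). Hence $\alpha a_i+\beta a_j\in\Lambda$ whenever $\alpha\beta\le0$. Applying $M_k$ gives
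$$\alpha e_i+\beta e_j-(\alpha+\beta)e_k\in\Lambda\qquad\text{whenever }\alpha\beta\le0.$$
Among three real numbers with sum zero, the largest and the smallest have product at most $0$. This proves Step 1.

*Step 2: reduction from $q$ to $q-1$.*

Identify $U'=\{\eta\in U:\eta_q=0\}$ with the space for $q-1$ by dropping the last coordinate. Its distinguished vectors are $a_k'=a_k+a_q/(q-1)$ for $k<q$. By (1), its operators $M'_k$ satisfy
$$M_k'\eta=\eta+\eta_k\big((q-1)a_k+a_q\big)=M_k(\eta+\eta_ka_q). \tag{12}$$
Define
$$\Lambda'=\{\eta\in U':\ \eta+\mathbb Ra_q\subset\Lambda\}.$$
This set is closed. It contains $0$, since $a_q\in\Lambda$, and is stable under scalars. If $\eta\in\Lambda'$ and $k<q$, then (12) and (1) give
$$\Lambda\supset M_k(\eta+\mathbb Ra_q)=M_k'\eta+\mathbb R(e_q-e_k).$$
Rule (11), applied to the $q$th coordinate, now gives $M_k'\eta\in\Lambda'$. So $\Lambda'$ is invariant for $q-1$.

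By Step 1, $(e_1-e_2)+\mathbb R(e_q-e_1)\subset\Lambda$. By (11), the nonzero vector $e_1-e_2$ lies in $\Lambda'$. The induction hypothesis gives $\Lambda'=U'$. Hence $\Lambda\supset U'+\mathbb Ra_q=U$. ∎

**Proof of (C).** We may assume that $h$ is nonconstant, so that $|u|^2=\mathcal E(h,h)/(N+1)>0$.

By (3), $\nu_h\le|u|^2\nu$ on cells. Every open subset of $K$ is a countable union of cells with pairwise finite intersections, and the measures have no atoms. So the inequality holds on open sets, and by outer regularity on Borel sets. Thus $d\nu_h/d\nu$ exists, and any Borel version $g$ satisfies $0\le g\le|u|^2$ almost everywhere.

Fix $w$. For any word $v$, apply (9) with $wv$ in place of $w$, with $i=1$, and with $t=0$. This gives
$$F(M_wM_va_1)=\lim_{n\to\infty}R(wv1^n),$$
where $1^n$ is the letter $1$ repeated $n$ times. Each $R(wv1^n)$ is the $\nu$-average of $g$ over a subcell of $K_w$. Hence
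$$\operatorname*{ess\,inf}_{K_w}g\ \le\ F(M_w\zeta)\ \le\ \operatorname*{ess\,sup}_{K_w}g \tag{13}$$
for every nonzero $\zeta\in\bigcup_v\mathbb RM_va_1$.

The closure of this union is invariant, so it is $U$ by Lemma 2. By continuity, (13) holds for all $\zeta\ne0$. Since $M_w$ is invertible and $\dim U\ge2$, we may choose $M_w\zeta$ to be orthogonal to $u$, or equal to $u$. The corresponding values of $F$ are $0$ and $|u|^2$. This proves both equalities in (C).

Every neighbourhood of every point of $K$ contains a cell. So $g$ has oscillation at least $|u|^2$ on each such neighbourhood, and is continuous nowhere. ∎

**Remark.** If one wants only the almost-everywhere statement of [HIN], and quotes Hino's positivity theorem as they do, Lemma 2 can be skipped. The vector $\tilde u$ has at least three coordinates, so $\tilde u_i\tilde u_j\ge0$ for some $i\ne j$. Then $\varphi(0)\varphi(1)\le0$, so the trace vanishes somewhere on that edge of $K_w$. The trace is a limit of averages of $g$ over subcells, so $\operatorname{ess\,inf}_{K_w}g=0$ for every $w$. Thus $g$ is discontinuous at every point of
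$$\hat K=\bigcup_{n\ge1}\operatorname{supp}\big(\nu|_{\{g>1/n\}}\big).$$
This Borel set does not depend on the version $g$. It has full measure because $g>0$ almost everywhere.

## References

[BHS] R. Bell, C.-W. Ho and R. S. Strichartz, *Energy measures of harmonic functions on the Sierpiński gasket*, Indiana Univ. Math. J. 63 (2014), 831–868.

[CFKR] S. Chari, J. Frisch, D. J. Kelleher and L. G. Rogers, *Measurable Riemannian structure on higher dimensional harmonic Sierpinski gaskets*, arXiv:1703.03380.

[Hi] M. Hino, *Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals*, Proc. London Math. Soc. 100 (2010), 269–302.

[HIN] M. Hino, K. Inui and K. Nitta, *Pointwise regularity and irregularity of energy densities on $N$-dimensional Sierpinski gaskets*, arXiv:2602.06642.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

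[Ku] S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. Res. Inst. Math. Sci. 25 (1989), 659–680.

[Pr] V. Yu. Protasov, *On the regularity of de Rham curves*, Izv. Math. 68 (2004), 567–606.

[Sa] R. Salem, *On some singular monotonic functions which are strictly increasing*, Trans. Amer. Math. Soc. 53 (1943), 427–439.

[Sm] I. Smilga, *Harmonic functions on the Sierpinski triangle*, arXiv:1205.4442.

[Te] A. Teplyaev, *Energy and Laplacian on the Sierpiński gasket*, Proc. Sympos. Pure Math. 72, Part 1, Amer. Math. Soc., 2004, 131–154.
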